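# The hyperbolic sphere with two cusps and a cone point: a proof from the angle sum of a Euclidean triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Sugawa, Vamanamurthy and Vuorinen expressed the hyperbolic metric of the sphere with two cusps and one cone point through generalized elliptic integrals. We give a short, direct proof of their formula, including Agard's case of three cusps. The earlier proofs rely on Schwarz's theorem on circular-arc triangles, or on the existence and regularity theory of the Liouville equation. We replace these by the fact that two angles of a Euclidean triangle have sum less than $\pi$. The proof also shows that the metric exists.

## 1. The theorem

Let $0\le\alpha<1$. A *hyperbolic metric with cusps at $0,1$ and angle $2\pi\alpha$ at $\infty$* is a metric $\rho(z)|dz|$, with $\rho$ smooth and positive on $\mathbb C\setminus\{0,1\}$, such that

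$$\Delta\log\rho=4\rho^2, \tag{A}$$

$$\rho(z)\asymp \frac1{|z-p|\log(1/|z-p|)}\quad\text{as } z\to p,\qquad p=0,1, \tag{B}$$

$$\rho(z)\asymp\begin{cases}|z|^{-1-\alpha}&\text{if }\alpha>0,\\ (|z|\log|z|)^{-1}&\text{if }\alpha=0,\end{cases}\quad\text{as } z\to\infty. \tag{C}$$

Here $\asymp$ means that the ratio stays between two positive constants. Condition (C) is the usual cone or cusp condition in the coordinate $1/z$.

For $0<a<1$, the generalized complete elliptic integral is $\mathrm K_a(z)=\frac\pi2F(a,1-a;1;z)$, where $F$ is the Gauss hypergeometric function. On $\mathbb C\setminus[1,\infty)$ it is given by Euler's integral [3, Theorem 2.2.1]:

$$\mathrm K_a(z)=\frac{\sin\pi a}{2}\int_0^1\tau^{-a}(1-\tau)^{a-1}(1-z\tau)^{-a}\,d\tau. \tag{1}$$

All powers and logarithms are principal branches. We write

$$S=\mathbb C\setminus(-\infty,0],\qquad D=S\setminus[1,\infty).$$

**Theorem** (Anderson–Sugawa–Vamanamurthy–Vuorinen [2]). *Let $0<a<1$ and $\alpha=|1-2a|$. There is exactly one metric $\rho_\alpha(z)|dz|$ satisfying (A)–(C), and*

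$$\rho_\alpha(z)=\frac{\pi\cos(\pi\alpha/2)}{8\,|z(1-z)|\,\operatorname{Re}\big(\mathrm K_a(z)\,\mathrm K_a(1-\bar z)\big)}. \tag{2}$$

*The right side is defined on $D$ and extends smoothly to $\mathbb C\setminus\{0,1\}$.*

## 2. Earlier proofs, and what is new

Existence and uniqueness are due to Picard [10] and Heins [5]. Formula (2) for $\alpha=0$ is due to Agard [1]. I know of two routes to the full formula.

**Conformal mapping.** The proof in [2] starts from Schwarz's theorem [8, pp. 206–207], by which $i\mathrm K_a(1-z)/\mathrm K_a(z)$ maps the upper half-plane conformally onto a circular-arc triangle with angles $0,0,\pi\alpha$. The authors locate this triangle using connection formulas, pull back the Poincaré metric and reflect. They compute the density with a contiguous relation and Elliott's identity. The final computation is short because Schwarz's theorem supplies the global information.

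**The Schwarzian derivative.** Kraus, Roth and Sugawa [7] treat three arbitrary admissible angles. They start from the Picard–Heins metric and determine its Schwarzian from results on isolated singularities, such as those of Nitsche [9]. They recover the metric using Liouville's representation theorem and the hypergeometric connection coefficients. Formula (2) is a limiting case of their result. Kraus and Roth [6, Theorem 5.12] also use Liouville's theorem to prove the case $\alpha=0$.

**The present proof.** Only the proof is new. We check directly that the right side of (2) satisfies (A)–(C). The main obstacle to such a check is to show that the denominator never vanishes. We write the denominator as a double integral over Euclidean triangles with apex $z$, and the angle sum makes the integrand positive. The same picture gives the cone at infinity.

About $\mathrm K_a$ we use only its power series and the integral (1). We need no mapping theorem, univalence, Schwarzian derivative, connection formula, Elliott identity, existence theorem or theory of isolated singularities.

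The auxiliary devices are classical. For $a=\frac12$, estimating arguments under the integral sign is an old way to show that the ratio of the elliptic periods is not real. The Wronskian in Step 2 is Abel's identity, the inversion in Step 4 is a case of Pfaff's transformation, and Step 5 is the standard uniqueness argument. See Bakan and Hedenmalm [4] for a modern study of $\mathrm K_{1/2}$ through integral representations.

## 3. Proof

Since $\mathrm K_a=\mathrm K_{1-a}$, we may assume $0<a\le\frac12$, so that $\alpha=1-2a$. Put $c=\pi/\sin\pi a$ and

$$d\mu(s)=\big(s(1+s)\big)^{a-1}ds,\qquad v(z)=\int_0^\infty (s+z)^{-a}\,d\mu(s),\qquad u(z)=v(1-z).$$

The function $v$ is holomorphic on $S$, positive on $(0,\infty)$, and satisfies $v(\bar z)=\overline{v(z)}$. Substituting $\tau=1/(1+s)$ in (1) gives $\mathrm K_a=\frac{\pi}{2c}u$. In particular $v(1)=u(0)=c$.

Since $\cos(\pi\alpha/2)=\pi/c$, the right side of (2) is

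$$\lambda=\frac{c}{2\,|z(1-z)|\,H},\qquad\text{where } H=\operatorname{Re}(u\bar v)\ \text{ on } D.$$

Note that $H(1-z)=H(z)=H(\bar z)$.

### Step 1. The denominator is positive

We have

$$H(z)=\int_0^\infty\!\!\int_0^\infty \operatorname{Re}\Big[(1+s-z)^{-a}\,(t+\bar z)^{-a}\Big]\,d\mu(s)\,d\mu(t).$$

Let $\operatorname{Im}z>0$. The triangle with vertices $-t$, $1+s$, $z$ has base angles

$$\theta_1=\arg(t+z),\qquad \theta_2=-\arg(1+s-z).$$

The expression in square brackets has argument $a(\theta_1+\theta_2)$, and

$$0<a(\theta_1+\theta_2)<a\pi\le\frac\pi2 .$$

So the integrand is positive. It is also positive for $0<z<1$. By conjugation symmetry, $H>0$ on all of $D$.

In particular $v$ has no zeros in $D$, and hence none in $S=D\cup[1,\infty)$.

### Step 2. The Wronskian

The Taylor coefficients of $u$ at $0$ satisfy $(n+1)^2u_{n+1}=(n+a)(n+1-a)u_n$. Equivalently, $u$ solves

$$\big(z(1-z)y'\big)'=a(1-a)\,y.$$

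This equation is invariant under $z\mapsto1-z$, so $v$ solves it too. Hence $z(1-z)(u'v-uv')$ is constant on $D$.

To find the constant, let $x\downarrow0$. The substitution $s=x\sigma$ and monotone convergence give

$$-xv'(x)=a\int_0^\infty\frac{\sigma^{a-1}(1+x\sigma)^{a-1}}{(1+\sigma)^{a+1}}\,d\sigma\ \longrightarrow\ \Big[\Big(\frac{\sigma}{1+\sigma}\Big)^{a}\Big]_0^\infty=1 .$$

Thus $v(x)=O(\log(1/x))$, and so $xv(x)\to0$. The constant is therefore $u(0)=c$, that is,

$$\Big(\frac uv\Big)'=\varphi,\qquad\text{where }\ \varphi(z)=\frac{c}{z(1-z)\,v(z)^2}.$$

### Step 3. The cuts, the curvature and the two cusps

By Step 1, $\varphi$ is holomorphic and zero-free on $S\setminus\{1\}$. Since $v(1)=c$, the function $\varphi(z)-\frac1{c(1-z)}$ is holomorphic on the whole simply connected domain $S$. For a suitable primitive $g$ of this function on $S$, we have $u/v=g-\frac1c\log(1-z)$ on $D$. Therefore

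$$h(z)=\operatorname{Re}g(z)+\frac1c\log\frac1{|1-z|}$$

is a harmonic extension of $\operatorname{Re}(u/v)=H/|v|^2$ to $S\setminus\{1\}$, and $dh=\operatorname{Re}(\varphi\,dz)$. It is positive on the dense subset $D$. By continuity and the minimum principle, it is positive throughout $S\setminus\{1\}$.

Consequently the formula

$$\lambda=\frac{|\varphi|}{2h} \tag{3}$$

extends $\lambda$ to a smooth positive function on $S\setminus\{1\}$. Since $\log|\varphi|$ and $h$ are harmonic and $|\nabla h|=|\varphi|$,

$$\Delta\log\lambda=-\Delta\log h=\frac{|\nabla h|^2}{h^2}=4\lambda^2 .$$

As $z\to1$, we have $|\varphi|\sim\frac1{c|1-z|}$ and $h\sim\frac1c\log\frac1{|1-z|}$. Hence

$$\lambda(z)\sim\frac1{2\,|1-z|\log(1/|1-z|)}. \tag{4}$$

The symmetry $\lambda(1-z)=\lambda(z)$ on $D$ gives the same conclusions across $(-\infty,0)$ and at $0$. Thus $\lambda$ extends to a smooth positive function on $\mathbb C\setminus\{0,1\}$ satisfying (A) and (B).

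### Step 4. The point at infinity

*Case $a<\frac12$.* The total mass $m=\mu((0,\infty))$ is finite. We claim that

$$z^av(z)=\int_0^\infty(1+s/z)^{-a}\,d\mu(s)\longrightarrow m\qquad\text{as } r=|z|\to\infty,\ z\in S.$$

For $s\le r/2$ the integrand has modulus at most $2^a$, so this part tends to $m$ by dominated convergence. The remaining part has modulus at most

$$r^a\int_{r/2}^\infty|s-r|^{-a}s^{2a-2}\,ds=r^{2a-1}\int_{1/2}^\infty|\sigma-1|^{-a}\sigma^{2a-2}\,d\sigma\longrightarrow0 .$$

This proves the claim. Hence, as $z\to\infty$ in the upper half-plane,

$$u\bar v=m^2\,(1-z)^{-a}\,\bar z^{-a}\,(1+o(1)).$$

As in Step 1, the argument of $(1-z)^{-a}\bar z^{-a}$ is $a$ times the sum of the base angles of the triangle $0,1,z$. That sum tends to $\pi$, because the angle at $z$ tends to $0$. So $H\sim m^2\cos(\pi a)\,|z|^{-2a}$, and

$$\lambda(z)\sim\frac{c}{2m^2\cos\pi a}\,|z|^{-1-\alpha}. \tag{5}$$

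By conjugation symmetry and continuity, (5) holds as $z\to\infty$ in the whole plane. This is (C).

*Case $a=\frac12$.* Now $v(z)=\int_0^\infty\big(s(1+s)(s+z)\big)^{-1/2}ds$. The substitution $s\mapsto1/s$ gives $v(1/z)=\sqrt z\,v(z)$ for $z>0$, and hence on $S$. It follows that

$$-z^{-2}\varphi(1/z)=\varphi(z),$$

so the form $\varphi\,dz$ is invariant under $z\mapsto1/z$. Since $dh=\operatorname{Re}(\varphi\,dz)$, the difference $h(1/z)-h(z)$ is constant on the connected set $S\setminus\{1\}$. It changes sign under $z\mapsto1/z$, so it is zero.

By (3) and continuity, $\lambda(z)=|z|^{-2}\lambda(1/z)$ on $\mathbb C\setminus\{0,1\}$. Thus (C) follows from (B) at $0$.

### Step 5. Uniqueness

Suppose that $\rho$ also satisfies (A)–(C). By (B) and (C), the function $\psi=\log(\rho/\lambda)$ is bounded on $\mathbb C\setminus\{0,1\}$. By (A),

$$\Delta(\psi^2)=2|\nabla\psi|^2+8\psi\,(\rho^2-\lambda^2),$$

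and both terms on the right are nonnegative. A bounded subharmonic function on $\mathbb C\setminus\{0,1\}$ extends subharmonically to $\mathbb C$ and is therefore constant. So both terms vanish, and $\rho=\lambda$. ∎

## 4. A by-product

The proof also gives the exact leading constants at the three singular points, which are the subject of a separate theorem in [2]. By (4) and symmetry, the constant at each cusp is $\frac12$. For $\alpha>0$, the mass $m$ is the beta integral $\Gamma(a)\Gamma(\alpha)/\Gamma(1-a)$, with $a=(1-\alpha)/2$. Then (5) becomes

$$\lim_{z\to\infty}|z|^{1+\alpha}\rho_\alpha(z)=\frac{\pi}{m^2\sin\pi\alpha}=\frac{\Gamma\big(\frac{1+\alpha}2\big)^2\,\Gamma(1-\alpha)}{\Gamma\big(\frac{1-\alpha}2\big)^2\,\Gamma(\alpha)},$$

in agreement with [2].
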